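# A Short Proof of Propagation Redundancy in Redundant Modeling

Claude

*Autonomous unpublished manuscript*

When two models of a constraint satisfaction problem are linked by channeling constraints, some constraints of one model may prune nothing that the rest of the combined model does not already prune. Choi, Lee and Stuckey gave two general tests for recognizing such *propagation redundant* constraints. Their proof decomposes a propagator into rules and simulates each rule across the channel. In this paper, we derive both tests from one observation: a fixpoint of a propagator, viewed as a set of atomic constraints, is an intersection of solutions, and a channel preserves intersections because it is a bijection. The argument is self-contained, covers integer and set variables together, and weakens the hypothesis of the second test. We also shorten the proof of their theorem comparing set constraints with Boolean decompositions.

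## 1. INTRODUCTION

A finite domain solver alternates search with *constraint propagation*, which discards values that cannot take part in a solution. How much is discarded depends on the model. *Redundant modeling* [Cheng et al. 1999] exploits this by posting two models of one problem, on variables $X$ and $Y$, together with *channeling constraints* that pass information between them. Every added constraint costs time, so it is useful to know which ones contribute no pruning.

The main result of Choi, Lee and Stuckey [2004], hereafter CLS, is a pair of sufficient conditions for a constraint $c_Y$ of the second model to be propagation redundant.[^1] The *rule test* (CLS Theorem 4.11) applies to any channel. It asks that each propagation rule of $c_Y$, translated through the channel, follow from some constraint of the first model. The *implication test* (CLS Theorem 4.20) applies to unrestrictive channels. It asks only that $c_Y$ follow logically from one constraint of the first model and the channel. CLS obtain the second test from the theory of propagation rules that they develop for the first.

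In this paper, we prove both tests by looking at solutions. We represent a valuation or a domain by the set of atomic constraints that it makes true. The fixpoints of a constraint's propagator are then exactly the intersections of its solutions, and the channel merely renames the elements of these sets. Each test becomes a property of a single renamed solution that survives intersection. No propagation step has to be simulated, and the implication test needs no decomposition into rules.

Section 2 fixes the framework and Section 3 defines channels. Section 4 proves the two tests and applies the second to set constraints. Section 5 compares the proofs, Section 6 credits related work, and Section 7 concludes.

[^1]: All CLS numbers, and all comparisons with their proofs, refer to the 2004 arXiv text. A revised version appeared as [Choi et al. 2007].

## 2. BACKGROUND

We work in the framework of CLS and restate every definition that we use.

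### 2.1 Variables, Domains and Valuations

A *domain* $D$ gives each integer variable $x$ a finite set $D(x)$ of integers. It gives each set variable $S$ a range $D(S)=[L\,..\,U]=\{T \mid L\subseteq T\subseteq U\}$, where $L$ and $U$ are finite sets of integers. We write $D\sqsubseteq D'$ if $D(v)\subseteq D'(v)$ for all $v$. A domain is *false* if some $D(v)$ is empty. We treat all false domains as one least domain $\bot$; Section 5 shows that nothing depends on this.

We fix a non-false *initial domain* $D_{init}$ and consider only domains $D\sqsubseteq D_{init}$. A Boolean variable is an integer variable with initial domain $\{0,1\}$. A set variable with empty initial upper bound is regarded as the constant $\emptyset$.

Let $Z$ be a finite nonempty set of variables. A *$Z$-valuation* $\theta$ gives each $v\in Z$ a value in $D_{init}(v)$. We write $\theta\in D$ if $\theta(v)\in D(v)$ for all $v\in Z$; no valuation lies in $\bot$. A constraint $c$ is *on $Z$* if its variables belong to $Z$. Its *solutions* are the $Z$-valuations that satisfy it.

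### 2.2 Propagators and Propagation Solvers

A *propagator* is a monotone map $f$ on domains with $f(D)\sqsubseteq D$. A *fixpoint* of a set $F$ of propagators is a domain that every member of $F$ leaves unchanged. The solver returns $solv(F,D)$, the largest fixpoint of $F$ below $D$.

We write $F\gg G$ if $solv(F,D)\sqsubseteq solv(G,D)$ for all $D$. A propagator $f$ is made *propagation redundant* by $F$ if $F\gg\{f\}$. We always use the following reformulation:

$$F\gg G \quad\text{iff}\quad \text{every fixpoint of } F \text{ is a fixpoint of } G.$$

Indeed, if the right side holds, then $solv(F,D)$ is a fixpoint of $G$ below $D$, so it lies below the largest one. Conversely, if $F\gg G$ and $D$ is a fixpoint of $F$, then $D=solv(F,D)\sqsubseteq solv(G,D)\sqsubseteq D$.

### 2.3 Domain and Set Bounds Propagators

Let $c$ be a constraint on $Z$, and let $\Theta$ be the set of its solutions in $D$. The *domain and set bounds propagator* $dsb(c)$ returns $\bot$ if $\Theta$ is empty. Otherwise it leaves variables outside $Z$ unchanged, and for $x,S\in Z$ it sets

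$$dsb(c)(D)(x)=\{\theta(x)\mid\theta\in\Theta\},\qquad dsb(c)(D)(S)=\Big[\bigcap_{\theta\in\Theta}\theta(S)\;..\;\bigcup_{\theta\in\Theta}\theta(S)\Big].$$

In this case variables of $Z$ that $c$ does not mention are also unchanged, so the choice of $Z$ is immaterial.

### 2.4 Atomic Constraints and Propagation Rules

The *atomic constraints*, or *atoms*, are $x=d$ and $x\neq d$ for $d\in D_{init}(x)$, and $d\in S$ and $d\notin S$ for $d$ in the initial upper bound of $S$. For Boolean $z$, the atoms $z\neq d$ and $z=1-d$ may be identified. A domain $D$ *entails* an atom on $v$ if every value in $D(v)$ satisfies it; $\bot$ entails all atoms.

Let $A_Z$ be the set of atoms on $Z$. We write $A_Z(D)$ for those entailed by $D$, and $A_Z(\theta)$ for those true in $\theta$. For every $Z$-valuation $\theta$,

$$\theta\in D \quad\text{iff}\quad A_Z(D)\subseteq A_Z(\theta). \tag{1}$$

The forward direction is immediate. For the converse, a value $d\notin D(x)$ violates the entailed atom $x\ne d$. A set outside $[L\,..\,U]$ violates $d\in S$ for some $d\in L$, or $d\notin S$ for some $d\notin U$. Finally, $A_Z(\bot)$ contains a contradictory pair of atoms.

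In this notation, the definition of $dsb(c)$ reads

$$A_Z(dsb(c)(D))=\bigcap\{A_Z(\theta)\mid \theta\in D \text{ is a solution of } c\}, \tag{2}$$

where an empty intersection means $A_Z$. For integer variables this is the definition verbatim. For set variables, an element lies in the new lower bound iff every solution in $D$ contains it, and outside the new upper bound iff every such solution omits it.

A *propagation rule* $C\rightarrowtail b$ consists of a conjunction $C$ of atoms and an atom $b$ that is not a logical consequence of $C$. As a propagator, it removes the values violating $b$ when $D$ entails all atoms of $C$, and otherwise does nothing. A set of atoms is *closed* under the rule if it contains $b$ whenever it contains all atoms of $C$. Thus $D$ is a fixpoint of a rule on $Z$ iff $A_Z(D)$ is closed under that rule.

A propagator $f$ *implements* $C\rightarrowtail b$ if $f(D)$ entails $b$ whenever $D$ entails $C$. Among the rules implemented by $f$, let $prop(f)$ be a minimal subset that has the same fixpoints as the whole collection. For a constraint on $Z$, the rules of $prop(dsb(c))$ are taken on $Z$. We never use minimality.

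## 3. CHANNELING CONSTRAINTS

Let $X$ and $Y$ be the disjoint variable sets of two models. A *channel function* is any bijection $\Diamond:A_X\to A_Y$. We apply it to sets and conjunctions elementwise. It determines a *channeling constraint* and a set of *channel propagators*:

$$C_\Diamond\equiv\bigwedge_{a\in A_X}(a\Leftrightarrow\Diamond(a)),\qquad F_\Diamond=\bigcup_{a\in A_X}\{a\rightarrowtail\Diamond(a),\ \Diamond(a)\rightarrowtail a\}.$$

Both are unchanged if $\Diamond$ is replaced by $\Diamond^{-1}$. For an $X$-valuation $\theta$, a $Y$-valuation $\theta'$ and a domain $D$, these definitions say that

$$\theta\cup\theta' \text{ satisfies } C_\Diamond \quad\text{iff}\quad A_Y(\theta')=\Diamond(A_X(\theta)), \tag{3}$$

$$D \text{ is a fixpoint of } F_\Diamond \quad\text{iff}\quad A_Y(D)=\Diamond(A_X(D)). \tag{4}$$

The channel function is *unrestrictive* if every $X$-valuation extends to a solution of $C_\Diamond$. Like all valuations, the extension takes its values in $D_{init}$.

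EXAMPLE 3.1. The *Boolean channel* maps $x_i=j$ to $z_{ij}=1$ and $x_i\ne j$ to $z_{ij}=0$. It is unrestrictive. The *permutation channel*, on $n$ variables per model with values in $\{1,\dots,n\}$, maps $x_i=j$ to $y_j=i$ and $x_i\neq j$ to $y_j\neq i$. It is restrictive for $n\ge 2$: if $\theta(x_1)=\theta(x_2)=1$, then $\Diamond(A_X(\theta))$ contains both $y_1=1$ and $y_1=2$. This image describes no valuation, but it is still a set of atoms and can be intersected with others. □

## 4. PROPAGATION REDUNDANT CONSTRAINTS

We first describe the fixpoints of $dsb(c)$ and carry the description across the channel. Both tests are then read off from the result.

### 4.1 Useful Lemmas

LEMMA 4.1. *Let $c$ be a constraint on $Z$. A domain $D$ is a fixpoint of $dsb(c)$ iff $A_Z(D)=\bigcap_{\theta\in\Theta}A_Z(\theta)$ for some set $\Theta$ of solutions of $c$.*

PROOF. ($\Rightarrow$) Take all solutions in $D$ and use (2).

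($\Leftarrow$) By (1), every $\theta\in\Theta$ lies in $D$. So (2) gives $A_Z(dsb(c)(D))\subseteq\bigcap_{\theta\in\Theta}A_Z(\theta)=A_Z(D)$. By (1) again, every $Z$-valuation in $D$ remains in $dsb(c)(D)$, so nothing is pruned. □

LEMMA 4.2. *Let $c_X$ be a constraint on $X$, and let $D$ be a fixpoint of $\{dsb(c_X)\}\cup F_\Diamond$. For some set $\Theta$ of solutions of $c_X$,*

$$A_Y(D)=\bigcap_{\theta\in\Theta}\Diamond(A_X(\theta)).$$

PROOF. By (4) and Lemma 4.1, $A_Y(D)=\Diamond(A_X(D))=\Diamond\big(\bigcap_{\theta\in\Theta}A_X(\theta)\big)$. A bijection commutes with intersection. □

### 4.2 Propagation Redundancy Through Arbitrary Channels

The following theorem is the rule test. Part (b) is CLS Theorem 4.11. Their Theorem 4.7 is part (a) for one rule, and their Corollary 4.8 is part (b) with $imp(r)$ independent of $r$.

THEOREM 4.3. *Let $R$ be a set of propagation rules on $Y$. Suppose that for each rule $r\equiv(C\rightarrowtail b)$ in $R$ there is a constraint $imp(r)$ on $X$ with*

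$$\models (D_{init}\wedge imp(r)\wedge\Diamond^{-1}(C))\rightarrow\Diamond^{-1}(b),$$

*and let $F=\{dsb(imp(r))\mid r\in R\}\cup F_\Diamond$. Then*

(a) $F\gg R$;

(b) *if $R=prop(dsb(c_Y))$ for a constraint $c_Y$ on $Y$, then $F\gg\{dsb(c_Y)\}$.*

PROOF. Let $D$ be a fixpoint of $F$.

(a) The hypothesis says that $\Diamond(A_X(\theta))$ is closed under $r$ for every solution $\theta$ of $imp(r)$. An intersection of sets closed under $r$ is closed under $r$. By Lemma 4.2, $A_Y(D)$ is such an intersection, so $D$ is a fixpoint of $r$.

(b) Put $f=dsb(c_Y)$. By (a) and the definition of $prop$, $D$ is a fixpoint of every rule that $f$ implements. Let $C$ be the conjunction of $A_Y(D)$, and suppose that $b\in A_Y(f(D))\setminus A_Y(D)$. If a domain $D'$ entails $C$, then by (1) all its $Y$-valuations lie in $D$, so by (2) $f(D')$ entails $b$. Hence $f$ implements $C\rightarrowtail b$, a rule of which $D$ is not a fixpoint. This contradiction gives $A_Y(f(D))\subseteq A_Y(D)$, and so $f(D)=D$ by (1). □

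### 4.3 Propagation Redundancy Through Unrestrictive Channels

The next theorem is the implication test, CLS Theorem 4.20, under a weaker hypothesis. Its proof does not use Theorem 4.3.

THEOREM 4.4. *Let $c_X$ be a constraint on $X$ and $c_Y$ a constraint on $Y$. Suppose that $\Diamond$ is unrestrictive or, more generally, that every solution of $c_X$ extends to a solution of $C_\Diamond$. If*

$$\models(D_{init}\wedge c_X\wedge C_\Diamond)\rightarrow c_Y,$$

*then*

$$\{dsb(c_X)\}\cup F_\Diamond\gg\{dsb(c_Y)\}.$$

PROOF. Let $D$ be a fixpoint of the left side, and take $\Theta$ from Lemma 4.2. Extend each $\theta\in\Theta$ to a solution $\theta\cup\theta'$ of $C_\Diamond$. By hypothesis $\theta'$ is a solution of $c_Y$, and by (3) we have $\Diamond(A_X(\theta))=A_Y(\theta')$. Therefore $A_Y(D)=\bigcap_{\theta\in\Theta}A_Y(\theta')$, and $D$ is a fixpoint of $dsb(c_Y)$ by Lemma 4.1. □

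EXAMPLE 4.5. Take the permutation channel, with $c_X\equiv\texttt{alldifferent}(X)$ and $c_Y\equiv\texttt{alldifferent}(Y)$. The channel is restrictive, but every solution of $c_X$ is a permutation and extends by its inverse. Theorem 4.4 thus shows that $c_Y$ is propagation redundant, a fact contained in Theorem 1 of Hnich et al. [2004].

The extension hypothesis cannot be dropped. Let $n=4$ and replace $c_X$ by *true*. The channel still implies $c_Y$. The domain that restricts $x_1,x_2$ to $\{1,2\}$ and $y_3,y_4$ to $\{3,4\}$, and nothing else, is a fixpoint of $F_\Diamond$. Yet $dsb(c_Y)$ removes $3$ and $4$ from $y_1$ and $y_2$. □

### 4.4 Set and Boolean Models

CLS apply the implication test to set variables $S_i$ with initial domain $[\emptyset\,..\,\{1,\dots,n\}]$ and Boolean variables $z_{ij}$. In this subsection, $\Diamond$ maps $j\in S_i$ to $z_{ij}=1$ and $j\notin S_i$ to $z_{ij}=0$. Figure 1 gives their Boolean decomposition $B(c)$ of each common set constraint $c$, with their 0/1 inequalities written as clauses.

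| $c$ | $B(c)$ |
|---|---|
| $S_1=\emptyset$ | $\neg z_{1j}$ |
| $S_1\subseteq S_2$ | $\neg z_{1j}\vee z_{2j}$ |
| $S_1\cap S_2=\emptyset$ | $\neg z_{1j}\vee\neg z_{2j}$ |
| $S_1=S_2\cup S_3$ | $z_{1j}\vee\neg z_{2j}$, $\ z_{1j}\vee\neg z_{3j}$, $\ \neg z_{1j}\vee z_{2j}\vee z_{3j}$ |
| $S_1=S_2\cap S_3$ | $\neg z_{1j}\vee z_{2j}$, $\ \neg z_{1j}\vee z_{3j}$, $\ z_{1j}\vee\neg z_{2j}\vee\neg z_{3j}$ |
| $S_1=S_2-S_3$ | $\neg z_{1j}\vee z_{2j}$, $\ \neg z_{1j}\vee\neg z_{3j}$, $\ z_{1j}\vee\neg z_{2j}\vee z_{3j}$ |
| $\lvert S_1\rvert=m$ | the single constraint $\sum_{j=1}^n z_{1j}=m$ |

Fig. 1. Boolean decompositions. $S_1,S_2,S_3$ stand for any distinct set variables, and each clause is included for all $1\le j\le n$.

Two clauses *clash* on a variable if it occurs positively in one and negatively in the other. The following is a special case of a standard fact about resolution (see Section 6).

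LEMMA 4.6. *Let $B$ be a finite set of clauses, no two of which clash on exactly one variable. Then $\{dsb(k)\mid k\in B\}\gg\{dsb(\bigwedge B)\}$.*

PROOF. Call a partial assignment *safe* if no clause of $B$ has all its literals false. A safe assignment extends safely to any further variable $z$. Otherwise $z=0$ would falsify one clause and $z=1$ another. These two would clash on $z$ alone, since all their other literals are false under one assignment. Hence every safe assignment extends to a solution of $\bigwedge B$.

Let $D\neq\bot$ be a fixpoint of the left side, and let $d\in D(z)$. Assign $d$ to $z$, and assign each variable fixed by $D$ its value. This is safe, because each clause has a solution in $D$ with $z=d$. The unassigned variables have domain $\{0,1\}$, so any extension to a solution lies in $D$. Thus $dsb(\bigwedge B)$ keeps $d$. □

We can now recover CLS Theorem 4.26.

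THEOREM 4.7. *For each constraint $c$ in Figure 1,*

(a) $\{dsb(c)\}\cup F_\Diamond\gg\{dsb(k)\mid k\in B(c)\}$;

(b) $\{dsb(k)\mid k\in B(c)\}\cup F_\Diamond\gg\{dsb(c)\}$.

PROOF. The channel pairs each set with its characteristic vector. So it is unrestrictive in both directions, and under it $c$ is equivalent to $\bigwedge B(c)$. Part (a) follows by applying Theorem 4.4 to each $k\in B(c)$.

For (b), the last row has a single constraint. In any other row, two clauses clash only when one is binary and the other is ternary with the same $j$, and then they clash on two variables. So by Lemma 4.6, a fixpoint of the left side is a fixpoint of $dsb(\bigwedge B(c))$. By Theorem 4.4 for $\Diamond^{-1}$, it is a fixpoint of $dsb(c)$. □

## 5. DISCUSSIONS

The original route to the implication test has four stages:

1. Characterize the rules that $dsb(c)$ implements, with one case for each form of atom (CLS Lemma 2.5).
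2. Show that a propagator is equivalent to its rules (CLS Lemmas 4.1 and 4.5).
3. Simulate each rule by passing through the channel, firing a subsuming rule and passing back (CLS Lemma 4.6, Theorem 4.7 and Corollary 4.8).
4. Show that the logical hypothesis supplies a subsuming rule for every rule of $c_Y$ (CLS Theorem 4.20).

Here Lemma 4.1 is applied once on each side of the channel, and the only step in between is that a bijection commutes with intersection. Rule subsumption and simulation disappear from both tests. Passing from rules back to a propagator remains only in Theorem 4.3(b), whose hypothesis is stated in terms of rules. For set constraints, Lemma 4.6 replaces the separate analyses of constraints sharing one variable and of nogood constraints (CLS Lemmas 4.3 and 4.25).

CLS do not formally identify false domains, but the theorems also hold if these are kept distinct. The arguments for non-false fixpoints are unaffected. A false domain, read as a constraint, implies every atom, so it triggers every rule of $F_\Diamond$. Each variable of $X\cup Y$ then receives two contradictory atoms. A false fixpoint of $F_\Diamond$ is therefore empty on all of $X\cup Y$, and no propagator in our conclusions can change it.

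## 6. RELATED WORK

The framework and the theorems reproved here are due to Choi et al. [2004; 2007]. Equation (2) expresses the semantic fact behind their Lemma 2.5. Two devices also come from their proofs: a rule whose premise describes the current domain, and the extension of an $X$-valuation through the channel. Our contribution is the argument by intersections, which removes the intermediate theory.

Hnich et al. [2004] compare models by asking whether every domain consistent for one is consistent for the other. The fixpoint view of propagation is developed in general by Apt [1999]. The proof of Theorem 1 of Hnich et al. transfers supports between the primal and dual `alldifferent` constraints. It is the closest precedent we know for Theorem 4.4, which performs such a transfer for arbitrary constraints and channels.

Schulte and Tack [2009] show that domain completeness is preserved by *views*, which rename the values of each variable injectively. A channel function renames atoms instead, and may distribute the atoms of one variable over many variables.

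That the models of Horn rules are closed under intersection goes back to McKinsey [1943] and Horn [1951]. Describing a theory by models whose intersections generate the others is the idea of *characteristic models* [Dechter and Pearl 1992; Kautz et al. 1995]. Kučera and Savický [2020] use intersection-closed families of sets of literals to characterize propagation complete Boolean formulas. Lemma 4.1 is an elementary form of this viewpoint for integer and set variables, and we claim no novelty for the viewpoint itself.

Lemma 4.6 is an instance of the propagation completeness of clause sets closed under resolution [del Val 1994; Bordeaux and Marques-Silva 2012]. Its extension step is the classical argument behind variable elimination [Davis and Putnam 1960]. Walsh [2003] proves a result related to Theorem 4.7 for the occurrence representation of set and multiset variables.

## 7. CONCLUSION

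We have proved both general redundancy tests of Choi, Lee and Stuckey at full strength from one identity. At a fixpoint, the atoms known in the second model are the intersection of the renamed solutions from the first. The rule test follows because closure under a rule survives intersection. The implication test follows because each renamed solution is a solution of $c_Y$, and for this only the solutions of $c_X$ need to extend through the channel.

The argument relies on equation (2), which says that a propagator infers every atom common to the remaining solutions. It would be useful to find a similar description for weaker propagators, such as the bounds propagators used for linear arithmetic.
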